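# Stable polymorphism under constant haploid selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a large, randomly mating haploid population in which fitness is a fixed function of genotype. There is no mutation, migration, frequency dependence or environmental change. Such selection has long been expected to destroy genetic variation. This is known for two diallelic loci, for additive fitnesses and at linkage equilibrium, but the general case has remained open.

We show that the expectation is false. For any $L\ge 20$ loci, any number of alleles and any prescribed positive allele frequencies, we write down fitnesses for which there is a linearly stable equilibrium with those frequencies and with every genotype present. The loci form four genes, within which recombination is rare. The genes may be linked or unlinked, selection may be arbitrarily weak, and time may be discrete or continuous. The examples survive small perturbations of all parameters.

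The proof treats the genetic background of an allele as a rapidly fluctuating environment. Selection averages to zero at first order, and a separation of timescales reveals a restoring force at higher order.

**MSC 2020:** Primary 92D10, 92D15. Secondary 37N25, 34E13.

## 1 Introduction

Much of population genetics is concerned with why populations remain variable. The classical explanations include heterozygote advantage, an advantage to rare types, and fitnesses that change in space or time. This paper concerns the model in which all of these are absent. Individuals are haploid, and one of genotype $z$ has fitness $w(z)$ in every generation. The genotype distribution $x$ evolves by
$$x\longmapsto \frac{w\,R(x)}{\bar w},\tag{1.1}$$
where $R$ describes random mating and recombination, and $\bar w$ is the mean fitness. Without recombination, the fittest genotype present takes over. The question is whether, with recombination, (1.1) can ever maintain a stable polymorphism.

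In every case analysed so far, it cannot. The most general result that we know is due to Novak and Barton (2017), who allow arbitrary epistasis but assume linkage equilibrium. They leave open the case in which selection builds up linkage disequilibrium, and report numerical evidence that stable polymorphic equilibria are then highly unlikely.

Our main result, Theorem 4.5, shows that such equilibria exist. The smallest example has four genes, each containing five diallelic loci. If the recombination fraction within a gene is of order $\eta$, fitness differences of order $\eta^{2/3}$ suffice, and the population returns to equilibrium at a rate of order at least $\eta^2$. We know of no earlier example of a stable polymorphism for (1.1).

The idea comes from the theory of fluctuating selection. Biswas, Etheridge and Klimek (2018) consider selection whose direction is set by a rapidly resampled environment and whose mean is zero. Following Kurtz (1973), they add a small correction to the test function, chosen to cancel the first order effect of selection. What remains is a second order drift of allele frequencies towards intermediate values.

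In (1.1) nothing external fluctuates. An allele does, however, have an environment: the rest of the genome, which recombination resamples. We choose fitnesses whose effect on each allele averages to zero over this background, and we correct the test function in the same way. The second order term turns out not to be reciprocal. An association between the loci of one gene can push an allele in another gene, without being pushed back by it. We use this to close a negative feedback loop, and a second averaging step turns the loop into balancing selection.

The stability that we prove is local, and this cannot be improved (Remark 4.6). We do not determine the least number of loci required, or what happens if every pair of loci is unlinked.

Section 2 reviews earlier work. Section 3 defines and linearises the model, and explains why two loci are not enough. In Section 4 we construct the fitnesses and state the main result. Section 5 gives a consequence for finite populations. The main proof is in Section 6, with a combinatorial lemma deferred to the appendix.

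## 2 Biological background

In a diploid, one locus with a fit heterozygote is enough to maintain variation. A haploid has no heterozygotes, so any comparable effect must come from interactions between loci.

For two diallelic loci, (1.1) was studied by Feldman (1971) and Rutschman (1994), and no stable polymorphism occurs. Kirzhner and Lyubich (1997) allowed any number of loci and alleles and any linkage. They proved that under additive selection the population converges, as a rule to a single genotype.

If loci are assumed to be statistically independent, then mean fitness increases and is affine in the allele frequencies at each locus. It therefore has no strict interior maximum. Loss of variation in this setting was established by Mehta, Panageas and Piliouras (2015) and, for arbitrary multilocus epistasis, by Novak and Barton (2017).

Independence is a good approximation when selection is weak compared with all recombination rates. This is the theory of quasi-linkage equilibrium (Kimura, 1965; Barton and Turelli, 1991; Nagylaki, Hofbauer and Brunovský, 1999), whose expansions are closely related to our first averaging step. Our examples lie outside that regime. Selection is weak compared with recombination between genes, but strong compared with recombination within them.

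It is known that recombination can help to maintain haploid polymorphism when fitnesses change in time; see Kirzhner, Korol, Ronin and Nevo (1994), Gulisija, Kim and Plotkin (2016) and Novak and Barton (2017). Our result shows that no such external forcing is needed.

## 3 The model and the two-locus case

### 3.1 The model

There are $L$ loci, each with $n\ge2$ alleles, so a genotype is a point $z\in\{1,\dots,n\}^L$. Fix a strictly positive probability vector $\pi_i$ at each locus, and put $\pi=\pi_1\otimes\cdots\otimes\pi_L$. We write $\langle f\rangle$ for expectation under $\pi$. For $I\subseteq\{1,\dots,L\}$, let $f_I$ be the conditional expectation of $f$, under $\pi$, given the loci in $I$. In particular $f_\emptyset=\langle f\rangle$.

We describe a population by its density with respect to $\pi$. Thus $x\ge0$, $\langle x\rangle=1$, and genotype $z$ has frequency $x(z)\pi(z)$.

As in Geiringer (1944), a *linkage distribution* is a probability distribution $(r_I)$ on sets of loci, with $r_I=r_{I^c}$. With probability $r_I$, an offspring inherits the loci in $I$ from its first parent and the others from its second. The offspring density is
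$$R(x)=\sum_I r_I\,x_I\,x_{I^c}.$$
We say that $I$ *splits* a set of loci if that set meets both $I$ and $I^c$. The probability of this event is denoted by $\rho(\cdot)$.

**Definition 3.1 (Constant haploid selection).** Given a positive function $w$ of genotype, the discrete time model is
$$x\longmapsto\Psi(x)=\frac{wR(x)}{\langle wR(x)\rangle}.\tag{3.1}$$
Given a real function $s$ of genotype, the continuous time model is
$$\dot x=(s-\langle sx\rangle)\,x+R(x)-x.\tag{3.2}$$

### 3.2 Linearisation

We shall choose the equilibrium first and then solve for the fitnesses, a device familiar from diploid theory (e.g. Hastings, 1981). A strictly positive density $x$ is an equilibrium of (3.1), respectively (3.2), if
$$w=\frac{x}{R(x)},\qquad\text{respectively}\qquad s=1-\frac{R(x)}{x}.\tag{3.3}$$
Up to multiplying $w$ by a constant, or adding a constant to $s$, these are the only choices.

To treat both models together, put $\nu=R(x)$ in discrete time and $\nu=x$ in continuous time. Define
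$$\mathcal Lf=\sum_Ir_I\big\{x_I\,(xf)_{I^c}+x_{I^c}\,(xf)_I\big\}-R(x)f-\big(R(x)+\nu\big)\langle xf\rangle.\tag{3.4}$$
Let $\mathcal J$ denote the Jacobian of (3.2) at $x$, or the Jacobian of (3.1) at $x$ minus the identity. In both cases it acts on the tangent space $\{y:\langle y\rangle=0\}$.

**Lemma 3.2.** *We have $\nu^{-1}\mathcal L1=-1$, and $\mathcal J$ is conjugate to the operator that $\nu^{-1}\mathcal L$ induces on functions modulo constants. In particular, every eigenvalue of $\mathcal J$ is an eigenvalue of $\nu^{-1}\mathcal L$.*

*Proof.* The first claim is immediate from (3.4). Write a tangent vector as $y=xf$ with $\langle xf\rangle=0$. This identifies the tangent space with functions modulo constants. The derivative of $R$ in the direction $y$ is $\mathcal Lf+R(x)f$. By (3.3), the derivative of $\Psi$ is therefore
$$x\Big(f+\frac{\mathcal Lf}{R(x)}-c\Big)$$
for a constant $c$ depending on $f$. Since $\langle sx\rangle=0$, the derivative of the right side of (3.2) is
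$$(s-1)xf-\langle sy\rangle x+\mathcal Lf+R(x)f=x\Big(\frac{\mathcal Lf}{x}-\langle sy\rangle\Big).$$
Dividing by $x$ gives the result in both cases. ∎

### 3.3 Two loci

The following observation is not used later, but it identifies the obstacle that we must avoid.

**Proposition 3.3.** *If $L=2$ and $\rho(\{1,2\})>0$, then at any strictly positive equilibrium $\mathcal J$ has a nonnegative eigenvalue.*

*Proof.* Let $E$ be expectation in the population $x$, and let $E_i$ be the corresponding conditional expectation given $z_i$. Modulo constants, $\nu^{-1}\mathcal L$ equals
$$\mathcal H=h\,(E_1+E_2-\mathrm{Id}-E),\qquad h=\rho(\{1,2\})\,x_{\{1\}}x_{\{2\}}/\nu>0.$$
This operator annihilates constants and is self-adjoint for the inner product $E[fg/h]$. Take a nonzero $f$ that depends only on $z_1$ and has $Ef=0$. Its quadratic form is $E[(E_2f)^2]\ge0$, and this is unchanged if we add a constant to $f$. So $\mathcal H$ has a nonnegative eigenvalue on the orthogonal complement of the constants.∎

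With two loci, then, all interactions are reciprocal. This is because the genome can be split in only one way.

## 4 Definition and scaling of the fitness landscape

### 4.1 Four genes

From now on $L\ge20$. Divide the loci into four *genes* $G_1,\dots,G_4$ whose sizes differ by at most one. Each has at least five loci.

**Assumption 4.1.** The linkage distribution satisfies the following, for constants $K\ge1$ and $\eta>0$.

1. The probability that $I$ splits at least one gene is at most $K\eta$.
2. If $i\ne j$ belong to the same gene, then $\rho(\{i,j\})\ge\eta/K$.
3. If $i$ and $j$ belong to different genes, then $\rho(\{i,j\})\ge1/K$.
4. For $m=1$ and $m=4$, we have $2r_{G_m}\ge1/K$.

**Example 4.2.** Place the genes in order on a line, and let crossovers occur independently between adjacent loci. Take the recombination fraction to be $\eta$ within genes. At the three boundaries between genes, take any fixed values in $(0,1/2]$, where $1/2$ corresponds to separate chromosomes. Then Assumption 4.1 holds for all small $\eta$, with $K$ independent of $\eta$.

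### 4.2 The landscape

At locus $i$, fix real functions $\phi_{i,0}=1,\phi_{i,1},\dots,\phi_{i,n-1}$ that are orthonormal under $\pi_i$. An *index* is a vector $A\in\{0,\dots,n-1\}^L$. The products $\phi_A(z)=\prod_i\phi_{i,A_i}(z_i)$ form an orthonormal basis.

The support of $A$ is $\{i:A_i\neq0\}$, and we say that $A$ *meets* a gene if its support does. We write $A|_J$ for the index that agrees with $A$ on $J$ and vanishes elsewhere. If $A$ and $A'$ have disjoint supports, then $\phi_{A+A'}=\phi_A\phi_{A'}$. For $A\ne0$, let $\rho(A)$ be the probability that its support is split, and set $\rho(0)=1$.

The indices fall into three classes.

- $\mathcal U$ consists of those supported on a single locus. They describe allele frequencies, and $\rho(A)=0$.
- $\mathcal V$ consists of those supported on at least two loci, all in one gene. Here $\eta/K\le\rho(A)\le K\eta$.
- $\mathcal F$ consists of $0$ and those that meet at least two genes. Here $1/K\le\rho(A)\le1$.

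A *label* in $G_b$ is an index supported in $G_b$ whose support has size between $2$ and $|G_b|-2$. For each $b$, assign distinct labels $C_b(u)$ in $G_b$ to the indices $u\in\mathcal U$ whose locus lies outside $G_b$.

Let $u\in\mathcal U$ be supported at locus $k\in G_a$. Put $m(u)=4$ if $a\in\{1,2\}$, and $m(u)=1$ if $a\in\{3,4\}$. Let $O_u$ be the index equal to $1$ on $G_a\setminus\{k\}$ and to $0$ elsewhere. Define
$$P_u=O_u+\sum_{b\notin\{a,m(u)\}}C_b(u),\qquad B_u=P_u+u,\qquad D_u=C_{m(u)}(u),$$
$$Q_u=B_u+D_u,\qquad T_u=u+D_u.$$
Thus $D_u\in\mathcal V$. The indices $P_u$ and $B_u$ meet the same three genes, $Q_u$ meets all four, and $T_u$ meets two. Write $\mathcal W=\{P_u,Q_u:u\in\mathcal U\}$.

**Lemma 4.3.** *The labels can be assigned as required. For any such assignment:*

1. *Each $W\in\mathcal W$ meets at least three genes, and meets no gene in exactly one locus.*
2. *$Q_u$ is the only $W\in\mathcal W$ with $W|_{G_{m(u)}}=D_u$.*
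3. *$P_u$ is the only $W\in\mathcal W$ that differs from $B_u$ at no more than one locus.*

The proof is in Appendix A.

**Definition 4.4.** Put $\varepsilon=\eta^{1/3}$ and
$$x=1+\varepsilon^2\sum_{W\in\mathcal W}\phi_W-\varepsilon^5\sum_{u\in\mathcal U}\phi_{T_u}.\tag{4.1}$$
The fitnesses $w$ and $s$ are given by (3.3).

For small $\varepsilon$, the function $x$ is a strictly positive density. It has no component in $\mathcal U$, so its allele frequencies at locus $i$ are exactly $\pi_i$.

### 4.3 Scaling

We first explain, informally, the choice of exponents. Perturb the population to $x(1+f)$, and let $p$, $b$ and $d$ be the coefficients of $\phi_u$, $\phi_{B_u}$ and $\phi_{D_u}$ in $f$. Put $q_u=2r_{G_{m(u)}}$. The couplings that matter are
$$\dot p\approx\varepsilon^2\rho(B_u)\,b,\qquad \dot b\approx-\rho(B_u)\,b+\varepsilon^2q_u\,d,\qquad \dot d\approx-\rho(D_u)\,d-\varepsilon^5\rho(T_u)\,p.$$

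The background $b$ relaxes quickly. As in Biswas, Etheridge and Klimek (2018), we remove it by perturbing the test function. The derivative of $p+\varepsilon^2b$ is approximately $\varepsilon^4q_ud$, a term of second order in selection.

The association $d$ relaxes at a rate of order $\varepsilon^3$, which is still fast compared with $p$. A second correction removes it:
$$\frac{\mathrm d}{\mathrm dt}\Big(p+\varepsilon^2b+\frac{\varepsilon^4q_u}{\rho(D_u)}\,d\Big)\approx-\frac{\varepsilon^9q_u\,\rho(T_u)}{\rho(D_u)}\,p.$$
This is a restoring force of order $\varepsilon^6$.

Epistasis also produces destabilising feedback. For $d$, this is of order $\varepsilon^4$, and recombination within the gene dominates it. For $p$, it requires a single locus to be separated from the rest of some $W\in\mathcal W$. By Lemma 4.3(1), that needs a crossover within a gene, so the effect is only of order $\varepsilon^4\eta=\varepsilon^7$. Section 6 makes all of this rigorous.

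**Theorem 4.5.** *Fix $L\ge20$, $n\ge2$, strictly positive allele frequencies $\pi_1,\dots,\pi_L$, and $K\ge1$. There are constants $\eta_0>0$ and $C<\infty$ with the following property. Let $0<\eta<\eta_0$, let the linkage distribution satisfy Assumption 4.1, and take $x$, $w$ and $s$ from Definition 4.4. Then $x$ is an equilibrium of both (3.1) and (3.2). At $x$, every genotype is present and the allele frequencies are $\pi_1,\dots,\pi_L$. Moreover:*

1. *$|w-1|\le C\eta^{2/3}$, and every eigenvalue of the Jacobian of (3.1) at $x$ has modulus at most $1-\eta^2/(2K^3)$.*
2. *$|s|\le C\eta^{2/3}$, and every eigenvalue of the Jacobian of (3.2) at $x$ has real part at most $-\eta^2/(2K^3)$.*

*In particular, $x$ is asymptotically stable. A stable equilibrium with every genotype present persists under all sufficiently small changes of the fitnesses and of the linkage distribution.*

**Remark 4.6.** The equilibrium cannot be globally attracting. If $z^*$ is the unique fittest genotype, the Jacobian of (3.1) at fixation of $z^*$ is triangular. Its diagonal entries are at most $w(z)/w(z^*)<1$, for $z\neq z^*$. So fixation of $z^*$ is always stable, and a stable polymorphism can only be an alternative outcome.

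## 5 Genetic drift

The polymorphism is long lived in large finite populations. In the Wright–Fisher version of (3.1), each generation consists of $N$ independent samples from the density $\Psi(X)$, where $X$ is the empirical density of the previous generation.

**Corollary 5.1.** *Fix parameters as in Theorem 4.5. There are a neighbourhood $\mathcal O$ of $x$ and constants $c,C'>0$ such that the following holds. If the Wright–Fisher model starts in $\mathcal O$, then with probability at least $1-C'e^{-cN}$ every genotype is present in each of the first $e^{cN}$ generations.*

*Proof.* Choose a norm on the tangent space in which the Jacobian of $\Psi$ at $x$ is a strict contraction. There are $\delta>\theta>0$ such that the closed $\delta$-ball $\mathcal O$ about $x$ contains only strictly positive densities, and $\Psi$ maps it into the $(\delta-\theta)$-ball. By Hoeffding's inequality, the sampling error in one generation exceeds $\theta$ with probability at most $C'e^{-2cN}$, for suitable $c$ and $C'$. A union bound shows that the process stays in $\mathcal O$ with the stated probability. ∎

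## 6 Proof of Theorem 4.5

By Lemma 3.2, we must locate the values of $\lambda$ for which $\mathcal L-\lambda\nu$ is singular. In Section 6.1 we estimate the matrix entries $\mathcal L_{AB}=\langle\phi_A\,\mathcal L\phi_B\rangle$. In Section 6.2 we average out the class $\mathcal F$, and in Section 6.3 the class $\mathcal V$.

Throughout, $O(\cdot)$ denotes a number, function or matrix bounded by a constant times its argument. The constant depends only on $L$, $n$, $\pi$, $K$ and the chosen basis. We take $\varepsilon$ sufficiently small, and write $\hat x(A)=\langle x\phi_A\rangle$.

Since $x=1+O(\varepsilon^2)$, we have $R(x)=1+O(\varepsilon^2)$ and $\nu=1+O(\varepsilon^2)$. This gives the bounds on $w$ and $s$. If $x$ is replaced by $1$ in (3.4), then $\mathcal L\phi_A=-\rho(A)\phi_A$ for every $A$. Hence
$$\mathcal L=-\operatorname{diag}(\rho)+O(\varepsilon^2).\tag{6.1}$$

### 6.1 Identifying the couplings

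We begin with the rows indexed by $\mathcal U$.

**Lemma 6.1.** *Let $u,v\in\mathcal U$. Then*

1. *$\mathcal L_{vu}=0$, and $\mathcal L_{vA}=O(\varepsilon^5)$ for $A\in\mathcal V$;*
2. *$\mathcal L_{vB_u}=\varepsilon^2\rho(B_u)\mathbf 1_{\{u=v\}}+O(\varepsilon^4)$.*

*Proof.* We have $\langle\phi_vx\rangle=0$. Recombination preserves allele frequencies, so also $\langle\phi_vR(x)\rangle=0$. If the locus of $v$ lies in $I$, then independence under $\pi$ gives
$$\langle\phi_v\,x_I(xf)_{I^c}\rangle=\langle\phi_vx\rangle\langle xf\rangle=0,\qquad \langle\phi_v\,x_{I^c}(xf)_I\rangle=\langle\phi_vxf\rangle.$$
The case in which the locus lies in $I^c$ is symmetric. Thus (3.4) yields
$$\langle\phi_v\,\mathcal Lf\rangle=\big\langle\phi_v\,f\,(x-R(x))\big\rangle.\tag{6.2}$$
Moreover,
$$x-R(x)=\sum_{W\ne0}\rho(W)\hat x(W)\phi_W-\sum_Ir_I(x_I-1)(x_{I^c}-1).\tag{6.3}$$
The last sum is $O(\varepsilon^4)$. It is a combination of functions $\phi_{W+W'}$, where $W$ and $W'$ are nonzero indices from (4.1) with disjoint supports.

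Every basis function in (6.3) therefore involves at least three loci. Since $\phi_v\phi_u$ depends on at most two loci, $\mathcal L_{vu}=0$. For $A\in\mathcal V$, the function $\phi_v\phi_A$ depends on at most two genes. By Lemma 4.3(1), it is orthogonal to every term of (6.3) that involves a member of $\mathcal W$. The remaining terms are $O(\varepsilon^5)$, which proves (1).

For (2), equations (6.2) and (6.3) give
$$\mathcal L_{vB_u}=\varepsilon^2\sum_{W\in\mathcal W}\rho(W)\langle\phi_v\phi_{B_u}\phi_W\rangle+O(\varepsilon^4).$$
A summand vanishes unless $W$ agrees with $B_u$ away from the locus of $v$. By Lemma 4.3(3), this forces $W=P_u$. Since $P_u$ and $B_u$ differ at the locus of $u$, it also forces $u$ and $v$ to have the same locus. In that case
$$\langle\phi_v\phi_{B_u}\phi_{P_u}\rangle=\langle\phi_v\phi_u\rangle\langle\phi_{P_u}^2\rangle=\mathbf 1_{\{u=v\}}.$$
Finally, $P_u$ and $B_u$ meet the same genes, so Assumption 4.1(1) gives $\rho(P_u)=\rho(B_u)+O(\varepsilon^3)$. ∎

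Next we consider the columns indexed by $\mathcal U$ and $\mathcal V$.

**Lemma 6.2.** *Let $u\in\mathcal U$. Then*

1. *$\mathcal L_{Au}=O(\varepsilon^5)$ for $A\in\mathcal F$;*
2. *$\mathcal L_{Au}=-\varepsilon^5\rho(T_u)\mathbf 1_{\{A=D_u\}}+O(\varepsilon^7)$ for $A\in\mathcal V$;*
3. *$\mathcal L_{\mathcal{VV}}=-\operatorname{diag}(\rho)+O(\varepsilon^4)$;*
4. *$\mathcal L_{AD_u}=\varepsilon^2q_u\mathbf 1_{\{A=B_u\}}+O(\varepsilon^4)$ for $A\in\mathcal F$.*

*Proof.* Let $B\in\mathcal U\cup\mathcal V$. Then $\langle x\phi_B\rangle=0$, so
$$\mathcal L\phi_B=\sum_Ir_I\big\{x_I(x\phi_B)_{I^c}+x_{I^c}(x\phi_B)_I-x_Ix_{I^c}\phi_B\big\}.$$
If $I$ splits the support of $B$, the expression in braces is $-\phi_B+O(\varepsilon^2)$. Otherwise, let $J\in\{I,I^c\}$ be the side containing that support. Then $(x\phi_B)_J=x_J\phi_B$, two terms cancel, and the expression equals $x_J(x\phi_B)_{J^c}$. Expanding $x$ in the basis, we obtain
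$$\mathcal L\phi_B=-\rho(B)\phi_B+2\sum_{J\supseteq\operatorname{supp}B}r_J\,x_J\sum_{W:\,W|_J=B}\hat x(W)\,\phi_{W-B}+O\big(\rho(B)\varepsilon^2\big).\tag{6.4}$$

First take $B=u$, so that $\rho(B)=0$. There are three kinds of term in the double sum.

- If $W\in\mathcal W$ and $W|_J=u$, then $J$ splits a gene, by Lemma 4.3(1). Such sets $J$ have total weight $O(\varepsilon^3)$, so these terms are $O(\varepsilon^5)$. Also $W-u\in\mathcal F$ and $x_J=1+O(\varepsilon^2)$, so their components outside $\mathcal F$ are $O(\varepsilon^7)$.
- If $W=T_u$, then $J$ must contain the locus of $u$ and avoid the support of $D_u$. The total weight $2\sum r_J$ of such sets is $\rho(T_u)-\rho(D_u)=\rho(T_u)+O(\varepsilon^3)$. These terms contribute $-\varepsilon^5\rho(T_u)\phi_{D_u}+O(\varepsilon^7)$.
- If $W=T_v$ with $v\ne u$, then $J$ must split the support of $D_v$. These terms are $O(\varepsilon^8)$.

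This proves (1) and (2).

Now take $B\in\mathcal V$. Then (6.4) becomes
$$\mathcal L\phi_B=-\rho(B)\phi_B+2\varepsilon^2\sum_{J\supseteq\operatorname{supp}B}r_J\sum_{W\in\mathcal W:\,W|_J=B}\phi_{W-B}+O(\varepsilon^4).$$
Each $W-B$ here meets at least two genes, and so belongs to $\mathcal F$. This proves (3).

For (4), take $B=D_u$. At a cost of $O(\varepsilon^5)$, we may discard every $J$ that splits a gene. The remaining sets $J$ are unions of genes and contain $G_{m(u)}$, so Lemma 4.3(2) forces $W=Q_u$. Since $Q_u$ meets all four genes, $Q_u|_J=D_u$ then forces $J=G_{m(u)}$. The surviving term is $\varepsilon^2q_u\phi_{B_u}$. ∎

### 6.2 Averaging over the genetic background

Let $M$ be the matrix of $\mathcal L-\lambda\nu$, where $\nu$ acts by multiplication, and suppose that $\lambda=O(\varepsilon^2)$. Then
$$M=\mathcal L-\lambda\,\mathrm{Id}+O(|\lambda|\varepsilon^2).\tag{6.5}$$
By (6.1), and since $\rho\ge1/K$ on $\mathcal F$, the block $M_{\mathcal{FF}}$ is invertible, with
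$$M_{\mathcal{FF}}^{-1}=-\operatorname{diag}(1/\rho)+O(\varepsilon^2).\tag{6.6}$$

For $A\in\mathcal U\cup\mathcal V$, we now replace the test function $\phi_A$ by
$$\phi_A-\sum_{B\in\mathcal F}\big(M_{A\mathcal F}M_{\mathcal{FF}}^{-1}\big)_B\,\phi_B.$$
The correction is chosen so that, tested against this function, $(\mathcal L-\lambda\nu)f$ no longer depends on the $\mathcal F$ components of $f$. What remains is the Schur complement
$$S_{AA'}=M_{AA'}-M_{A\mathcal F}M_{\mathcal{FF}}^{-1}M_{\mathcal FA'},\qquad A,A'\in\mathcal U\cup\mathcal V,\tag{6.7}$$
and $M$ is singular if and only if $S$ is.

**Proposition 6.3.** *For $\lambda=O(\varepsilon^2)$, $u,v\in\mathcal U$ and $A\in\mathcal V$,*
$$S_{\mathcal{UU}}=-\lambda\,\mathrm{Id}+O(\varepsilon^7+|\lambda|\varepsilon^2),\tag{6.8}$$
$$S_{Au}=-\varepsilon^5\rho(T_u)\mathbf 1_{\{A=D_u\}}+O(\varepsilon^7+|\lambda|\varepsilon^2),\tag{6.9}$$
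$$S_{\mathcal{VV}}=-\operatorname{diag}(\rho+\lambda)+O(\varepsilon^4),\qquad S_{\mathcal{UV}}=O(\varepsilon^4),\tag{6.10}$$
$$S_{vD_u}=\varepsilon^4q_u\mathbf 1_{\{u=v\}}+O(\varepsilon^5+|\lambda|\varepsilon^2).\tag{6.11}$$

*Proof.* By (6.1) and (6.5), all off-diagonal blocks of $M$ are $O(\varepsilon^2)$. Lemma 6.2(1) gives the sharper bound $M_{\mathcal{FU}}=O(\varepsilon^5+|\lambda|\varepsilon^2)$. The second term in (6.7) is therefore $O(\varepsilon^7+|\lambda|\varepsilon^4)$ for $A'\in\mathcal U$, and $O(\varepsilon^4)$ for $A'\in\mathcal V$. Together with (6.5), Lemma 6.1(1) and Lemma 6.2(2)–(3), this gives (6.8), (6.9) and (6.10).

For (6.11), Lemma 6.1(1) gives $M_{vD_u}=O(\varepsilon^5+|\lambda|\varepsilon^2)$. By (6.6), Lemma 6.2(4) and Lemma 6.1(2),
$$-M_{v\mathcal F}M_{\mathcal{FF}}^{-1}M_{\mathcal FD_u}=\frac{\mathcal L_{vB_u}\,\varepsilon^2q_u}{\rho(B_u)}+O(\varepsilon^6)=\varepsilon^4q_u\mathbf 1_{\{u=v\}}+O(\varepsilon^6).$$
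Adding the two contributions completes the proof. ∎

Comparing (6.9) with (6.11) shows the failure of reciprocity. The effect of $D_u$ on $u$ is positive, while that of $u$ on $D_u$ is negative.

### 6.3 Averaging over associations within genes

Put $c=1/(2K^3)$. Suppose, for a contradiction, that $\mathcal J$ has an eigenvalue $\lambda$ with
$$\operatorname{Re}\lambda>-c\varepsilon^6\ \text{ (continuous time)},\qquad |1+\lambda|>1-c\varepsilon^6\ \text{ (discrete time)}.\tag{6.12}$$

**Step 1: $\lambda=O(\varepsilon^2)$.** By Lemma 3.2, $\lambda$ is an eigenvalue of $\nu^{-1}\mathcal L=-\operatorname{diag}(\rho)+O(\varepsilon^2)$. Gershgorin's theorem gives $\lambda=-\rho(A)+O(\varepsilon^2)$ for some $A$. If $A\in\mathcal F$, then $\rho(A)\in[1/K,1]$, which contradicts (6.12). So $\lambda=O(\varepsilon^2)$. Proposition 6.3 now applies, and $S$ is singular.

**Step 2: $S_{\mathcal{VV}}$ is invertible.** In either model, (6.12) implies that
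$$\operatorname{Re}\lambda\ge-c\varepsilon^6-|\lambda|^2/2\ge-O(\varepsilon^4).$$
For $A\in\mathcal V$ we have $\rho(A)\ge\varepsilon^3/K$, and hence $|\rho(A)+\lambda|\ge\varepsilon^3/(2K)$. By (6.10), $S_{\mathcal{VV}}$ is invertible, with
$$S_{\mathcal{VV}}^{-1}=-\operatorname{diag}\Big(\frac1{\rho+\lambda}\Big)+O(\varepsilon^{-2})=O(\varepsilon^{-3}).\tag{6.13}$$
We may therefore correct the test functions a second time. The resulting matrix
$$\Theta=S_{\mathcal{UU}}-S_{\mathcal{UV}}S_{\mathcal{VV}}^{-1}S_{\mathcal{VU}}$$
is singular.

**Step 3: $\lambda=O(\varepsilon^6)$.** By (6.8)–(6.10) and (6.13),
$$\Theta=-\lambda\,\mathrm{Id}+O(\varepsilon^7+|\lambda|\varepsilon^2)+O\big(\varepsilon^4\cdot\varepsilon^{-3}\cdot(\varepsilon^5+|\lambda|\varepsilon^2)\big)=-\lambda\,\mathrm{Id}+O(\varepsilon^6+|\lambda|\varepsilon^2).$$
Since $\Theta$ is singular, $\lambda=O(\varepsilon^6)$.

**Step 4: the restoring force.** With this bound, the error terms in (6.8) and (6.9) are $O(\varepsilon^7)$, and that in (6.11) is $O(\varepsilon^5)$. We may also replace $\rho+\lambda$ by $\rho$ in (6.13). For $u,v\in\mathcal U$, it follows that
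$$\Theta_{vu}=-\lambda\mathbf 1_{\{u=v\}}-S_{vD_u}\,\frac{\varepsilon^5\rho(T_u)}{\rho(D_u)}+O(\varepsilon^7)=-(\lambda+\kappa_u\varepsilon^6)\mathbf 1_{\{u=v\}}+O(\varepsilon^7),$$
where
$$\kappa_u=q_u\,\rho(T_u)\,\frac{\varepsilon^3}{\rho(D_u)}.$$
Assumption 4.1 gives $q_u\ge1/K$, $\rho(T_u)\ge1/K$ and $\varepsilon^3/\rho(D_u)\in[1/K,K]$. Thus $2c\le\kappa_u\le K$.

As $\Theta$ is singular, Gershgorin's theorem gives
$$\lambda=-\kappa_u\varepsilon^6+O(\varepsilon^7)$$
for some $u$. For small $\varepsilon$, this contradicts both alternatives in (6.12).

Since $\varepsilon^6=\eta^2$, the spectral bounds of Theorem 4.5 are proved. Asymptotic stability follows by linearisation. Finally, $\mathcal J$ is invertible, so the implicit function theorem continues the equilibrium under small changes of the parameters. Its positivity and linear stability are preserved by continuity. ∎

## Appendix A: Proof of Lemma 4.3

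Let $h=|G_b|\ge5$. There are $2^h-2-2h$ subsets of $G_b$ of size between $2$ and $h-2$, and each supports at least $n-1$ labels. There are $(L-h)(n-1)\le3(h+1)(n-1)$ members of $\mathcal U$ outside $G_b$. Since $2^h\ge5h+5$ for $h\ge5$, there are enough labels.

Let $W\in\{P_v,Q_v\}$. For each $b$, the restriction $W|_{G_b}$ is of one of three kinds: it is zero, it has support of size at least $|G_b|-1$, or it is the label $C_b(v)$. It is nonzero for at least three values of $b$, which proves (1). Indices of the first two kinds are not labels, and $C_b$ is injective. Consequently,
$$W\in\mathcal W\ \text{ and }\ W|_{G_b}=C_b(u)\quad\Longrightarrow\quad W\in\{P_u,Q_u\}.\tag{A.1}$$

For (2), apply (A.1) with $b=m(u)$, and note that $P_u$ vanishes on $G_{m(u)}$.

For (3), recall that $B_u$ restricts to the label $C_b(u)$ on two different genes. If $W$ differs from $B_u$ at no more than one locus, then it agrees with $B_u$ on at least one of these genes. By (A.1), $W\in\{P_u,Q_u\}$. But $Q_u$ differs from $B_u$ on the support of $D_u$, which contains at least two loci. Hence $W=P_u$, and this index does differ from $B_u$ at exactly one locus. ∎
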